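\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathscr{C}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Etri}[6]{#1\xrightarrow{\ #2\ }#3\xrightarrow{\ #4\ }#5\overset{#6}{\dashrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Triangulated quotient categories from one octahedron}
\author{Claude}
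\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\X\subseteq\A$ be subcategories of an extriangulated category. A theorem of Zhou and Zhu says that $\A/\X$ is triangulated if $\A$ is extension closed and $(\A,\A)$ is an $\X$-mutation pair. We give a short proof which starts from the axioms and quotes no other result. The axiom (ET4) is invoked once, to produce an octahedron in $\A/\X$. Specializing this octahedron to the graph of a morphism gives a triangle on that morphism together with its rotation. The axiom (ET4)$\op$ is not used, and neither are relative or quotient extriangulated structures.\\[0.3cm]
\textbf{Key words:} Extriangulated category; Mutation pair; Octahedral axiom\\[0.1cm]
\textbf{2020 Mathematics Subject Classification:} 18G80; 18E10
\end{abstract}

\section{Introduction}

Many triangulated categories in representation theory are obtained from an exact category, or from a subcategory of another triangulated category, by declaring certain objects to be zero. The extriangulated categories of Nakaoka and Palu \cite{NP} allow one to treat these two sources together. The basic constructions are the following.
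\begin{itemize}
\item Stable categories. Happel \cite{Ha} proved that a Frobenius exact category becomes triangulated when its injective objects are factored out.

\item Subfactors given by mutation. Iyama and Yoshino \cite[Theorem 4.2]{IY} proved that $\A/\X$ is triangulated when $\A$ is extension closed in a triangulated category, $\X$ is rigid, and $(\A,\A)$ is an $\X$-mutation pair. Quotients by non-rigid subcategories were treated by J{\o}rgensen \cite{J}, Liu and Zhu \cite{LZ}, and Beligiannis \cite{B}.
\end{itemize}
Zhou and Zhu \cite[Theorem 3.15]{ZZ} found a common generalization: in any extriangulated category, if $\A$ is extension closed and $(\A,\A)$ is an $\X$-mutation pair, then $\A/\X$ is triangulated, with an explicit shift and explicit triangles. We know of two ways to prove this.
\begin{itemize}
\item The original proof checks the four axioms one after another. From \cite{NP} it takes the long exact sequences, Corollaries 3.5, 3.6 and 3.16, Lemmas 3.13 and 3.14, and the dual of Proposition 3.17, which is a shifted form of the octahedral axiom. Further lemmas are needed to compare connecting morphisms, to replace a triangle by a mapping cone, and to show that newly constructed morphisms are $\X$-monic.

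\item One can instead use the relative theory of Herschend, Liu and Nakaoka \cite[Propositions 3.16 and 3.19]{HLN} to make $\A$ a Frobenius extriangulated category. This structure descends to $\A/\X$ by \cite[Proposition 3.30]{NP}, and is then converted into a triangulation by \cite[Proposition 3.22]{NP}; see also \cite[Corollary 7.4 and Remark 7.5]{NP}, Msapato \cite{M} and Tattar \cite{T}. This is quick to describe, but the work lies in the quoted results: two new extriangulated structures are established, after which the axioms of a triangulated category still have to be proved. Relative structures also underlie Iitsuka's theory of mutation triples \cite{I}, recently developed further by Zhou \cite{Z}.
\end{itemize}

The purpose of this article is to give a proof of the Zhou--Zhu theorem (Theorem \ref{main}) which needs none of these results. Write $\M=\A/\X$, and $\Sigma$ for its shift. There is a natural injection $\M(C,\Sigma A)\to\E(C,A)$, and it translates (ET4) directly into an octahedron in $\M$ (Lemma \ref{oct}). The main point is that no other diagram has to be constructed. Given $x\colon A\to B$ and the approximation $\alpha_A\colon A\to X_A$ defining $\Sigma A$, we take the octahedron on
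$$A\xrightarrow{\ \binom{1}{x}\ }A\oplus B\xrightarrow{\ \alpha_A\oplus1\ }X_A\oplus B.$$
The two triangles that go into it are known from the additivity of the realization. The two that come out are a triangle on $x$ and its rotation (Lemma \ref{graph}). So the existence of cones, the rotation axiom and the octahedral axiom have a single source. The only preparation we need is Lemma \ref{zero}, which is proved in a few lines.

The ingredients have precedents. The shift, the triangles and the argument for (TR3) are those of \cite{ZZ}. Reading (ET4) as (TR4) when $\E$ is representable comes from \cite[Proposition 3.22]{NP}. The description of the shift by an equation between extensions appears in \cite{M} for $\X=0$; for stable categories compare \cite{T}. The factorization displayed above is familiar in exact categories, see the proof of \cite[Proposition 2.12]{Bu}. The two $\E$-triangles underlying Lemma \ref{graph} are, up to signs, a case of a result of Liu and Nakaoka \cite[Proposition 1.20]{LN}. Our contribution is the arrangement which makes all of this one application of (ET4) in the original category.

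In Section 2 we fix the axioms and prove Lemma \ref{zero}. In Section 3 we construct the shift, prove the theorem, and recover the two classical cases.

\section{Preliminaries}

All categories are additive. Subcategories are full, additive and closed under isomorphisms. We do not need the standing assumptions of \cite{ZZ} that categories are Krull--Schmidt and linear over a field and that subcategories are closed under direct summands.

Let $\X$ be a subcategory of $\C$. A morphism $x\colon A\to B$ is \emph{$\X$-monic} if every morphism from $A$ to an object of $\X$ factors through $x$. If moreover $B\in\X$, then $x$ is a \emph{left $\X$-approximation}. \emph{Right $\X$-approximations} are defined dually. A composite of $\X$-monic morphisms is $\X$-monic, and if $bx$ is $\X$-monic, then so is $x$.

Let $\E\colon\C\op\times\C\to\mathit{Ab}$ be a functor. For $\delta\in\E(C,A)$, $a\colon A\to A'$ and $c\colon C'\to C$, put $a_*\delta=\E(C,a)(\delta)$ and $c^*\delta=\E(c,A)(\delta)$, so that $a_*c^*\delta=c^*a_*\delta$. Suppose that $\s$ assigns to each $\delta\in\E(C,A)$ an equivalence class of sequences $A\xrightarrow{x}B\xrightarrow{y}C$, where $(x,y)$ is equivalent to $(bx,yb^{-1})$ for every isomorphism $b\colon B\to B'$. If $(x,y)$ lies in $\s(\delta)$, we say that it \emph{realizes} $\delta$ and that
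$$\Etri{A}{x}{B}{y}{C}{\delta}$$
is an \emph{$\E$-triangle}. A \emph{morphism} from it to an $\E$-triangle $\Etri{A'}{x'}{B'}{y'}{C'}{\delta'}$ is a triple $(a,b,c)$ such that
$$bx=x'a,\qquad cy=y'b,\qquad a_*\delta=c^*\delta'.$$

\begin{definition}[{\cite[Definition 2.12]{NP}}]
The triple $(\C,\E,\s)$ is an \emph{extriangulated category} if the following hold, for all pairs of $\E$-triangles as above.
\begin{itemize}
\item[(ET1)] $\E$ is biadditive.
\item[(ET2)] Each pair $(a,c)$ with $a_*\delta=c^*\delta'$ extends to a morphism $(a,b,c)$. The split sequence $A\to A\oplus C\to C$ realizes $0$, and $(x\oplus x',y\oplus y')$ realizes the diagonal element $\delta\oplus\delta'\in\E(C\oplus C',A\oplus A')$.
\item[(ET3)] Each pair $(a,b)$ with $bx=x'a$ extends to a morphism $(a,b,c)$.
\item[(ET3)$\op$] Each pair $(b,c)$ with $cy=y'b$ extends to a morphism $(a,b,c)$.
\item[(ET4)] Given $\E$-triangles $\Etri{A}{f}{B}{f'}{D}{\delta}$ and $\Etri{B}{g}{C}{g'}{F}{\delta'}$, there are $\E$-triangles
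$$\Etri{A}{gf}{C}{h}{E}{\delta''}\qquad\text{and}\qquad\Etri{D}{d}{E}{e}{F}{f'_*\delta'}$$
such that $df'=hg$, $\ eh=g'$, $\ d^*\delta''=\delta$ and $e^*\delta'=f_*\delta''$.
\item[(ET4)$\op$] The dual of (ET4) holds.
\end{itemize}
\end{definition}

Next let $\Sigma$ be an additive auto-equivalence of a category. We abbreviate a sextuple $A\xrightarrow{x}B\xrightarrow{y}C\xrightarrow{z}\Sigma A$ to $(x,y,z)$ and say that it is a sextuple \emph{on} $x$. Its \emph{rotation} is $R(x,y,z)=(y,z,-\Sigma x)$.

\begin{definition}
A class of sextuples, called triangles, is a \emph{triangulation} if the following hold.
\begin{itemize}
\item[(TR1)] The class is closed under isomorphisms, contains $A\xrightarrow{1}A\to0\to\Sigma A$ for each $A$, and contains a sextuple on each morphism.
\item[(TR2)] A sextuple $T$ is a triangle if and only if $RT$ is a triangle.
\item[(TR3)] For triangles $(x,y,z)$ and $(x',y',z')$, each pair $(a,b)$ with $bx=x'a$ extends to a morphism of sextuples $(a,b,c)$.
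\item[(TR4)] For triangles $(f,f',u)$, $(g,g',v)$ and $(gf,h,w)$, there is a triangle $(d,e,(\Sigma f')v)$ such that $df'=hg$, $\ eh=g'$, $\ wd=u$ and $ve=(\Sigma f)w$.
\end{itemize}
\end{definition}

The following fact is part of \cite[Proposition 3.3]{NP}. We include its proof.

\begin{lemma}\label{zero}
Let $\Etri{A}{x}{B}{y}{C}{\delta}$ be an $\E$-triangle in an extriangulated category.
\begin{itemize}
\item[\rm(1)] A morphism $a\colon A\to Y$ factors through $x$ if and only if $a_*\delta=0$.
\item[\rm(2)] A morphism $c\colon Y\to C$ factors through $y$ if and only if $c^*\delta=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The sequence $Y\xrightarrow{1}Y\to0$ realizes $0$. Each condition in (1) is equivalent to the existence of a morphism $(a,b,0)$ from the given $\E$-triangle to this one, the first by (ET3) and the second by (ET2). Part (2) is dual, using $0\to Y\xrightarrow{1}Y$ and (ET3)$\op$.
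\end{proof}

\section{Triangulated quotient categories}

Let $\X\subseteq\A$ be subcategories of an extriangulated category $\C$. For parallel morphisms we write $a\equiv b$ if $a-b$ factors through an object of $\X$. The additive category
$$\M:=\A/\X$$
has the objects of $\A$, and its morphisms are the classes for $\equiv$. We use the same letter for a morphism and for its class, so $\equiv$ means equality in $\M$. Objects of $\X$ are zero in $\M$.

\begin{definition}[{\cite[Definitions 3.2 and 3.3]{ZZ}}]
The subcategory $\A$ is \emph{extension closed} if it contains the middle term of each $\E$-triangle whose end terms it contains.

Call an $\E$-triangle $\Etri{A}{\alpha}{X}{\beta}{A'}{\delta}$ a \emph{mutation triangle} if $A,A'\in\A$, $\alpha$ is a left $\X$-approximation and $\beta$ is a right $\X$-approximation. The pair $(\A,\A)$ is an \emph{$\X$-mutation pair} if each object of $\A$ is the first term of some mutation triangle and the last term of some mutation triangle.
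\end{definition}

In Sections 3.1 and 3.2 we assume that $\A$ is extension closed and that $(\A,\A)$ is an $\X$-mutation pair.

\subsection{The shift of the quotient category}

In a mutation triangle as above, a morphism $a$ out of $A$ satisfies $a\equiv0$ exactly when it factors through $\alpha$. Likewise a morphism $c$ into $A'$ satisfies $c\equiv0$ exactly when it factors through $\beta$. Lemma \ref{zero} therefore gives
\begin{equation}\label{detect}
a\equiv0\iff a_*\delta=0,\qquad\qquad c\equiv0\iff c^*\delta=0.
\end{equation}

\begin{lemma}\label{corr}
For mutation triangles $\Etri{A}{\alpha}{X}{\beta}{A'}{\delta}$ and $\Etri{B}{\alpha'}{X'}{\beta'}{B'}{\varepsilon}$, the relation $a_*\delta=c^*\varepsilon$ defines a group isomorphism $\M(A,B)\to\M(A',B')$, $a\mapsto c$. These isomorphisms respect identities and composition.
\end{lemma}

\begin{proof}
Each $a$ is related to some $c$ by (ET3), because $\alpha'a$ factors through $\alpha$. Each $c$ is related to some $a$ by (ET3)$\op$, because $c\beta$ factors through $\beta'$. The relation is additive, and by \eqref{detect} a related pair has $a\equiv0$ if and only if $c\equiv0$. This gives the isomorphism. If the two mutation triangles coincide, then $1$ is related to $1$. Finally, $a_*\delta=c^*\varepsilon$ and $b_*\varepsilon=d^*\eta$ imply $(ba)_*\delta=c^*b_*\varepsilon=(dc)^*\eta$.
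\end{proof}

\begin{construction}\label{shift}
For each $A\in\A$ choose a mutation triangle
$$\Etri{A}{\alpha_A}{X_A}{\beta_A}{\Sigma A}{\delta_A}.$$
For $a\in\M(A,B)$, define $\Sigma a\in\M(\Sigma A,\Sigma B)$ by $a_*\delta_A=(\Sigma a)^*\delta_B$. Thus $\Sigma a$ is the class of $c$ for any morphism $(a,b,c)$ between the chosen $\E$-triangles, so $\Sigma$ is the functor denoted $\langle1\rangle$ in \cite{ZZ}.
\end{construction}

\begin{proposition}\label{equiv}
$\Sigma$ is an additive auto-equivalence of $\M$.
\end{proposition}

\begin{proof}
By Lemma \ref{corr} it is an additive, fully faithful functor. Any $B\in\A$ is the last term of a mutation triangle, with first term $A$, say. Compare this triangle with the chosen one for $A$, in both directions. Lemma \ref{corr} sends $1_A$ to mutually inverse morphisms $\Sigma A\to B$ and $B\to\Sigma A$ of $\M$. So $\Sigma$ is dense.
\end{proof}

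For $z\colon C\to\Sigma A$ in $\A$ put $[z]:=z^*\delta_A\in\E(C,A)$. From \eqref{detect} and the definition of $\Sigma a$ we obtain, for $z'\colon C\to\Sigma A$, $c\colon C'\to C$ and $a\colon A\to A'$ in $\A$,
\begin{equation}\label{dict}
[z]=[z']\iff z\equiv z',\qquad\quad c^*[z]=[zc],\qquad\quad a_*[z]=[(\Sigma a)z].
\end{equation}

\subsection{Mutations and standard triangles}

\begin{definition}[{\cite[Definition 3.10]{ZZ}}]\label{std}
Let $\Etri{A}{x}{B}{y}{C}{\delta}$ be an $\E$-triangle with terms in $\A$ and with $x$ $\X$-monic. Then $\alpha_A$ factors through $x$, so (ET3) gives a morphism of $\E$-triangles
$$\xymatrix@R=0.7cm{
A\ar[r]^{x}\ar@{=}[d]&B\ar[r]^{y}\ar[d]^{b}&C\ar@{-->}[r]^{\delta}\ar[d]^{z}&\\
A\ar[r]^{\alpha_A}&X_A\ar[r]^{\beta_A}&\Sigma A\ar@{-->}[r]^{\delta_A}&}$$
For any such morphism we call $(x,y,z)$ an \emph{induced triangle}. A \emph{standard triangle} is a sextuple which is isomorphic in $\M$ to an induced triangle.
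\end{definition}

For morphisms $A\xrightarrow{x}B\xrightarrow{y}C\xrightarrow{z}\Sigma A$ in $\A$, the definition amounts to
\begin{equation}\label{induced}
(x,y,z)\text{ is an induced triangle}\iff(x,y)\text{ realizes }[z].
\end{equation}
Indeed, the diagram gives $\delta=[z]$. Conversely, if $(x,y)$ realizes $[z]$, then (ET2) supplies $b$, and $x$ is $\X$-monic because $bx=\alpha_A$.

\begin{lemma}\label{oct}
Let $A\xrightarrow{f}B\xrightarrow{f'}D\xrightarrow{u}\Sigma A$ and $B\xrightarrow{g}C\xrightarrow{g'}F\xrightarrow{v}\Sigma B$ be induced triangles. Then there are induced triangles $(gf,h,w)$ and $(d,e,(\Sigma f')v)$ such that
$$df'=hg,\qquad eh=g',\qquad wd\equiv u,\qquad ve\equiv(\Sigma f)w.$$
\end{lemma}

\begin{proof}
Apply (ET4) with $\delta=[u]$ and $\delta'=[v]$ to obtain $E,h,d,e,\delta''$ and the first two equations. The object $E$ lies in $\A$ because $D$ and $F$ do. The composite $gf$ is $\X$-monic, so Definition \ref{std} gives an induced triangle $(gf,h,w)$ with $\delta''=[w]$. By \eqref{dict}, the remaining assertions of (ET4) read
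$$(d,e)\text{ realizes }[(\Sigma f')v],\qquad[wd]=[u],\qquad[ve]=[(\Sigma f)w].$$
Now use \eqref{induced} for the first and \eqref{dict} for the other two.
\end{proof}

One special case of this lemma gives both cones and rotations.

\begin{lemma}\label{graph}
Let $x\colon A\to B$ be a morphism in $\A$.
\begin{itemize}
\item[\rm(1)] There is an induced triangle on $\binom{\alpha_A}{x}\colon A\to X_A\oplus B$.
\item[\rm(2)] There is a standard triangle on $x$ whose rotation is also standard.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i\colon A\to A\oplus B$ be the inclusion and $p\colon A\oplus B\to A$ the projection. Define $f,f',g,g'$ as in the diagram
$$\xymatrix@C=2.2cm@R=0.9cm{
A\ar[r]^-{f=\binom{1}{x}}\ar@{=}[d]&A\oplus B\ar[r]^-{f'=(-x,\,1)}\ar[d]^{g=\alpha_A\oplus1}&B\ar@{.>}[d]^{y}\\
A\ar[r]^-{\binom{\alpha_A}{x}}&X_A\oplus B\ar@{.>}[r]^-{h}\ar[d]^{g'=(\beta_A,\,0)}&C\ar@{.>}[d]^{e}\\
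&\Sigma A\ar@{=}[r]&\Sigma A.}$$
The automorphism $\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ of $A\oplus B$ carries the split sequence to the top row, so the top row realizes $0=[0]$. The middle column is the direct sum of $(\alpha_A,\beta_A)$ and $B\xrightarrow{1}B\to0$, so it realizes $\delta_A\oplus0=i_*\delta_A=[\Sigma i]$. By \eqref{induced}, $(f,f',0)$ and $(g,g',\Sigma i)$ are induced triangles.

Since $gf=\binom{\alpha_A}{x}$ and $f'i=-x$, Lemma \ref{oct} gives induced triangles
$$\Bigl(\tbinom{\alpha_A}{x},\,h,\,z\Bigr)\quad\text{and}\quad(y,\,e,\,-\Sigma x),\qquad\text{with}\quad yf'=hg\quad\text{and}\quad(\Sigma i)e\equiv(\Sigma f)z.$$
This proves (1). Let $j\colon B\to X_A\oplus B$ be the inclusion. It is invertible in $\M$, and $jx\equiv\binom{\alpha_A}{x}$. Restricting $yf'=hg$ to the summand $B$ gives $y=hj$. Hence $(1,j,1)$ is an isomorphism in $\M$ from $(x,y,z)$ to the first induced triangle, and $(x,y,z)$ is standard. Composing $(\Sigma i)e\equiv(\Sigma f)z$ with $\Sigma p$ gives $e\equiv z$, since $pi=pf=1$. So $R(x,y,z)$ is the second induced triangle.
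\end{proof}

\begin{lemma}\label{fill}
Let $(x,y,z)$ and $(x',y',z')$ be standard triangles, and let $bx\equiv x'a$. Then $(a,b)$ extends to a morphism of sextuples $(a,b,c)$ in $\M$. If $a$ and $b$ are invertible in $\M$, then so is $c$.
\end{lemma}

\begin{proof}
Both assertions are invariant under isomorphism, so we may assume that the triangles are induced. The morphism $bx-x'a$ factors through an object of $\X$ and $x$ is $\X$-monic, so $bx-x'a=sx$ for some $s\equiv0$. Then $(b-s)x=x'a$, and (ET3) gives $c$ with $cy=y'(b-s)\equiv y'b$ and $a_*[z]=c^*[z']$. By \eqref{dict}, the last equation says $(\Sigma a)z\equiv z'c$.

If $a$ and $b$ are invertible in $\M$, extend their inverses to a morphism $(a^{-1},b^{-1},c')$ and put $n=1-c'c$. Then $ny\equiv0$ and $zn\equiv0$. Thus $n^*[z]=0$, and $n=yt$ for some $t$ by Lemma \ref{zero}. It follows that $n^2=nyt\equiv0$, so $c'c=1-n$ is invertible in $\M$. By symmetry so is $cc'$, and hence so is $c$.
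\end{proof}

We can now prove the theorem of Zhou and Zhu.

\begin{theorem}[{\cite[Theorem 3.15]{ZZ}}]\label{main}
Let $\X\subseteq\A$ be subcategories of an extriangulated category $\C$, such that $\A$ is extension closed and $(\A,\A)$ is an $\X$-mutation pair. Then the auto-equivalence $\Sigma$ of Construction \ref{shift} and the standard triangles of Definition \ref{std} make $\M=\A/\X$ a triangulated category.
\end{theorem}

\begin{proof}
(TR1) Standard triangles are closed under isomorphisms by definition. The sequence $A\xrightarrow{1}A\to0$ realizes $[0]$, so it gives an induced triangle. Every morphism has a standard triangle on it by Lemma \ref{graph}.

\smallskip
(TR2) Let $T$ be a sextuple on $x$. By Lemma \ref{graph} there is a standard triangle $T'$ on $x$ such that $RT'$ is standard. If $T$ is standard, then $T\cong T'$ by Lemma \ref{fill}, so $RT\cong RT'$ is standard.

Conversely, suppose that $RT$ is standard. By the implication just proved, $R^3T$ and $R^3T'$ are standard triangles on $-\Sigma x$, so they are isomorphic by Lemma \ref{fill}. Now $R^3(x,y,z)=(-\Sigma x,-\Sigma y,-\Sigma z)$ and $\Sigma$ is fully faithful. Therefore $T\cong T'$, and $T$ is standard.

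\smallskip
(TR3) This is the first assertion of Lemma \ref{fill}.

\smallskip
(TR4) Let $A\xrightarrow{f}B\xrightarrow{g}C$ be morphisms in $\A$, with given standard triangles on $f$, $g$ and $gf$. Put $B_1=X_A\oplus B$ and $C_1=X_{B_1}\oplus C$, let $q\colon B_1\to B$ and $r\colon C_1\to C$ be the projections, and put
$$f_1=\tbinom{\alpha_A}{f}\colon A\to B_1,\qquad g_1=\tbinom{\alpha_{B_1}}{gq}\colon B_1\to C_1.$$
By Lemma \ref{graph}(1) there are induced triangles on $f_1$ and $g_1$. Lemma \ref{oct} supplies an induced triangle on $g_1f_1$, and morphisms $d,e$ which satisfy (TR4) for these three triangles.

We have $qf_1=f$ and $rg_1=gq$, and $q,r$ are invertible in $\M$. By Lemma \ref{fill} there are isomorphisms $(1,q,\varphi)$, $(q,r,\psi)$ and $(1,r,\chi)$ from the triangles on $f_1$, $g_1$ and $g_1f_1$ to the given triangles on $f$, $g$ and $gf$. Then $\chi d\varphi^{-1}$ and $\psi e\chi^{-1}$ satisfy (TR4) for the given triangles.
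\end{proof}

\begin{remark}
The axiom (ET4) and the assumption that $\A$ is extension closed enter only through Lemma \ref{oct}. The axiom (ET4)$\op$ does not enter at all, so Theorem \ref{main} holds for every triple $(\C,\E,\s)$ satisfying (ET1), (ET2), (ET3), (ET3)$\op$ and (ET4).
\end{remark}

\subsection{Examples}

As observed in \cite[Section 3.3]{ZZ}, the theorem contains the constructions recalled in the introduction. The argument above is thus also a direct proof of each of the following.

\begin{example}
Let $\C$ be a Frobenius extriangulated category, with subcategory $\mathcal I$ of projective-injective objects. Every $\E$-triangle with middle term in $\mathcal I$ is a mutation triangle for $\mathcal I$, and every object begins one and ends one. So $\C/\mathcal I$ is triangulated; compare \cite[Corollary 7.4 and Remark 7.5]{NP}. For exact categories this is the theorem of Happel \cite{Ha}.
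\end{example}

\begin{example}
Let $\C$ be triangulated, and take $\E=\C(-,-[1])$. Then Theorem \ref{main} becomes \cite[Theorem 3.11]{LZ}, and for rigid $\X$ it becomes \cite[Theorem 4.2]{IY}.
\end{example}

\end{document}
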